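\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fE}{\mathfrak E}
\newcommand{\bi}{\mathbf i}
\newcommand{\T}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\nt}{|\hspace{-1pt}|\hspace{-1pt}|}

\begin{document}

\title{\bf Nonrelativistic limit of an incompressible plasma-vacuum interface:
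when the displacement current can be neglected}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an ideal incompressible plasma separated from a conducting wall by a vacuum layer in which the full Maxwell equations hold, with speed of light $1/\ep$. Trakhinin's sharp stability condition is assumed at each point of the initial interface. If the curls of the initial vacuum fields are $O(\ep)$, we prove that the nonlinear three-dimensional problem has a solution on a time interval independent of $\ep$, with uniform Sobolev bounds. As $\ep\to0$ the solutions converge to those of a quasi-static problem, which is the classical pre-Maxwell model when the interface carries no net charge. We also prove that $O(\ep)$ cannot be replaced by $O(\ep^\alpha)$ for any $\alpha<1$. A standing electromagnetic wave of that size drives short waves on a stable planar interface into parametric resonance, and the uniform bounds fail in a time that tends to zero with $\ep$.
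\end{abstract}

\section{Introduction}\label{s1}

A magnetically confined plasma is commonly modeled as a perfectly conducting fluid that is kept away from a conducting wall by a layer of vacuum. This description goes back to Bernstein, Frieman, Kruskal and Kulsrud \cite{BFKK} and underlies the stability theory of fusion devices. The unknowns are the interface $\Gamma(t)$, the velocity $v$, magnetic field $H$ and total pressure $q$ of the plasma, and the magnetic and electric fields $\cH$, $\cE$ in vacuum.

The vacuum fields obey the Maxwell equations
\[
\ep\p_t\cH+\nabla\times\cE=0,\qquad \ep\p_t\cE-\nabla\times\cH=0,\qquad \dv\cH=\dv\cE=0,
\]
where $\ep\ll1$ is a typical plasma speed divided by the speed of light. The classical model drops the displacement current $\ep\p_t\cE$ and the electric pressure on the interface. What remains is the {\it pre-Maxwell} system
\begin{equation}\label{preM}
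\nabla\times\cH=0,\qquad\dv\cH=0 .
\end{equation}
With \eqref{preM} in vacuum, the free boundary problem is locally well posed if $H\times\cH\ne0$ on the interface. This was proved by Secchi and Trakhinin \cite{ST} for a compressible plasma and by Sun, Wang and Zhang \cite{SWZ} for an incompressible one; see also Liu and Xin \cite{LX}.

The model that keeps the displacement current was introduced in order to test this approximation. For the linearized problem, a weak vacuum electric field is harmless \cite{CDS,MT}, whereas a strong one causes ill-posedness \cite{T12,MT}. For an incompressible plasma Trakhinin \cite{T18} found the exact borderline, and Morando, Secchi, Trakhinin and Trebeschi \cite{MSTT} proved an energy estimate for the constant coefficient linearized problem on the stable side of it. More recently, Trakhinin \cite{T24} treated the linearized problem with surface tension. Secchi, Trakhinin and Wang \cite{STW} proved linear stability in three dimensions and nonlinear existence in two dimensions for relativistic plasmas. These works do not compare solutions of the two models. They leave open the question behind them: does the pre-Maxwell model describe the nonlinear dynamics as $\ep\to0$?

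In the present paper we show that the answer depends on the size of the electromagnetic waves contained in the initial data, and we find the critical exponent. If these waves are $O(\ep)$, then under the sharp stability condition the solutions exist and stay regular for a time independent of $\ep$ (Theorem \ref{th1}). They converge to a quasi-static flow, which obeys the pre-Maxwell model if the net charge vanishes (Theorem \ref{th2}). If the waves are only $O(\ep^\alpha)$ with $\alpha<1$, this is false, even near a stable planar equilibrium without electric field (Theorem \ref{th3}).

The reason for the failure is easy to describe. A standing wave of amplitude $\delta$ between the plasma and the wall modulates the magnetic tension of the interface at a frequency of order $1/\ep$. A surface mode of wavenumber $k$ then approximately solves a Hill equation
\[
X''+k^2\big(1+\delta f(\pi t/\ep)\big)^2X=0 ,
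\]
which is resonant for $k\approx\pi/(2\ep)$, with growth rate of order $\delta/\ep$. Thus even waves that tend to zero with all their derivatives can destroy the uniform bounds. This contrasts with the low Mach number limit in fixed domains, where uniform bounds hold for acoustic waves of order one \cite{MS}.

Several ingredients come from earlier work. We use Alinhac's good unknowns \cite{A}, the secondary symmetrization of the Maxwell equations from \cite{T12}, and a variable coefficient form of the boundary cancellation in \cite{CDS,MT,MSTT} (see also \cite{STW}). Time derivatives weighted by $\ep$ are standard in singular limits \cite{MS}. Zhang \cite{Z} studied the incompressible limit of current-vortex sheets for data prepared to first order. Parametric resonance is classical for free surfaces \cite{BU} and for plasmas driven by oscillating fields \cite{B}. Its link with loss of regularity in hyperbolic equations goes back to \cite{CDGS}.

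The paper proceeds as follows. Section \ref{s2} formulates the problem and its formal limit, and Section \ref{s3} states the results. In Section \ref{s4} we prove an energy inequality for the linearized problem that is uniform in $\ep$. In Section \ref{s5} we use it to construct solutions for fixed $\ep$, and in Section \ref{s6} to obtain the uniform bounds and the limit. Section \ref{s7} treats the resonance. The appendix shows that all smooth quasi-static data are limits of compatible well-prepared data.

\section{The nonlinear problem}\label{s2}

Let $x'=(x_2,x_3)\in\T^2=(\mathbb R/2\pi\mathbb Z)^2$. The interface $\Gamma(t)$ is the graph $x_1=\vp(t,x')$, with normal $N=(1,-\p_2\vp,-\p_3\vp)$. The plasma occupies $\Omega^+(t)=\{\vp<x_1<1\}$ and the vacuum occupies $\Omega^-(t)=\{-1<x_1<\vp\}$. We write $U=(v,H)$, $V=(\cH,\cE)$, and a prime denotes the components $2,3$ of a vector. The equations and interface conditions are those of \cite{T18,MSTT}, and the walls are perfectly conducting:
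\begin{gather}
\left\{\begin{array}{l}
\p_tv+(v\cdot\nabla)v-(H\cdot\nabla)H+\nabla q=0,\\[2pt]
\p_tH+(v\cdot\nabla)H-(H\cdot\nabla)v=0,\qquad \dv v=\dv H=0\qquad\mbox{in }\Omega^+(t),
\end{array}\right.\label{mhd}\\
\ep\p_t\cH+\nabla\times\cE=0,\quad \ep\p_t\cE-\nabla\times\cH=0,\quad\dv\cH=\dv\cE=0\qquad\mbox{in }\Omega^-(t),\label{max}\\
\p_t\vp=v\cdot N,\qquad H\cdot N=\cH\cdot N=0,\qquad N\times\cE=\ep\,\p_t\vp\,\cH\qquad\mbox{on }\Gamma(t),\label{bc}\\
v_1=H_1=0\quad\mbox{on }x_1=1,\qquad \cH_1=\cE_2=\cE_3=0\quad\mbox{on }x_1=-1,\label{wall}\\
q=q^-:=\tfrac12\big(|\cH|^2-|\cE|^2\big)\qquad\mbox{on }\Gamma(t).\label{bal}
\end{gather}
Smooth data $(\vp_0,U_0,V_0)$ are called {\it compatible} if they are the initial values of smooth functions $(\vp^\sharp,U^\sharp,q^\sharp,V^\sharp)$ satisfying \eqref{mhd}--\eqref{bal} up to errors that are flat at $t=0$, that is, vanish there to infinite order. This is necessary for a smooth solution to exist.

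The two magnetic fluxes and the net charge,
\begin{equation}\label{cons}
\int_{\Omega^-(t)}\cH_2\,dx,\qquad\int_{\Omega^-(t)}\cH_3\,dx,\qquad Q=\int_{\T^2}\cE\cdot N|_{\Gamma(t)}\,dx',
\end{equation}
are conserved. The {\it quasi-static problem} consists of \eqref{mhd}--\eqref{bal} with $\ep=0$, together with the requirement that the quantities \eqref{cons} be constant in time. In this problem $V$ is determined by $\vp$ through elliptic systems. The field $\cE$ is the gradient of a harmonic function that is constant on $\Gamma(t)$ and on the wall. Hence $\cE\equiv0$ exactly when $Q=0$, and then we obtain the pre-Maxwell model.

On $\Gamma(t)$ define
\begin{equation}\label{stab}
\mathfrak m=\frac{|H|^2+|\cH|^2-\sqrt{(|H|^2+|\cH|^2)^2-4|H\times\cH|^2}}{2}-|\cE|^2 .
\end{equation}
The first term is the minimum of $(H\cdot\xi)^2+(\cH\cdot\xi)^2$ over unit tangent vectors $\xi$. The condition $\mathfrak m>0$ is the stability condition of \cite{T18,MSTT}. By \cite{T18}, a planar interface with $\mathfrak m<0$ is violently unstable for small $\ep$. We say that a solution, or a set of data, is {\it $K$-stable} if
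\[
\mathfrak m\ge1/K,\qquad 1-|\vp|\ge1/K,\qquad|U|+|V|+|\nabla'\vp|\le K\qquad\mbox{on }\Gamma(t).
\]

\section{Main results}\label{s3}

To compare solutions we pass to the fixed domains $\Omega^\pm=\{0<\pm y_1<1\}\times\T^2$, with common boundary $\Gamma=\{y_1=0\}$, by setting
\[
x_1=y_1+\psi(t,y),\qquad x'=y',\qquad\psi=(1-|y_1|)\,\chi_0(\ell y_1|D'|)\vp .
\]
Here $\chi_0\in C_0^\infty(\mathbb R)$ is even and equals $1$ near $0$, and $\ell>0$. We denote the norms of $H^k(\Omega^\pm)$, $L^2(\Omega^\pm)$ and $H^\sigma(\T^2)$ by $\|\cdot\|_k$, $\|\cdot\|$ and $|\cdot|_\sigma$. Then $\|\psi\|_k\simeq|\vp|_{k-1/2}$ for $k\ge0$, and $\sup|\psi|\le C\sup|\vp|$ with $C$ independent of $\ell$. The Jacobian is
\[
J=1+\p_1\psi=1\mp\vp+O(\ell|\vp|_3)\qquad\mbox{in }\Omega^\pm,
\]
so it is positive for small $\ell$. We keep the same letters for the transformed unknowns and put
\[
Y=(\psi,\nabla\psi,\p_t\psi,U,V).
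\]
Each component is measured on the domain where it is defined.

\begin{theorem}\label{th1}
There is an absolute integer $m_0$ with the following property. For $m\ge m_0$ and $K\ge1$ there exist $\ep_*,T,\ell,C>0$ such that, if $0<\ep\le\ep_*$ and the data are smooth, compatible, $K$-stable and satisfy
\begin{gather}
|\vp_0|_{m+1/2}+\|U_0\|_{H^m(\Omega^+(0))}+\|V_0\|_{H^m(\Omega^-(0))}\le K,\label{h1}\\
\|\nabla\times\cH_0\|_{H^{m-1}(\Omega^-(0))}+\|\nabla\times\cE_0\|_{H^{m-1}(\Omega^-(0))}\le K\ep,\label{h2}
\end{gather}
then problem \eqref{mhd}--\eqref{bal} has a unique smooth solution on $[0,T]$. It is $2K$-stable, and
\begin{equation}\label{unif}
\sup_{[0,T]}\big(\|Y\|_m+\|\p_tY\|_{m-1}+\|q\|_m\big)\le C .
\end{equation}
\end{theorem}

\begin{theorem}\label{th2}
Let $Y^\ep$ be a family of solutions given by Theorem \ref{th1}, with $m$ and $K$ fixed, such that $Y^\ep(0)$ converges in $L^2$ as $\ep\to0$. Then $Y^\ep$ converges in $C([0,T];H^{m-1})$ to a solution $Y^0$ of the quasi-static problem. This is the only solution with the limiting data for which the norms in \eqref{unif} are finite, and
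\begin{equation}\label{rate}
\sup_{[0,T]}\|Y^\ep-Y^0\|\le C\big(\ep+\|Y^\ep(0)-Y^0(0)\|\big).
\end{equation}
If the limiting charge $Q$ is zero, then $Y^0$ solves the pre-Maxwell problem.
\end{theorem}

\begin{remark}
Neither the data nor the electric field have to be small. By Proposition \ref{pA}, every smooth set of quasi-static data with $\mathfrak m>0$ is within $O(\ep)$ of data satisfying the hypotheses of Theorem \ref{th1}. In particular, every smooth pre-Maxwell flow with $H\times\cH\neq0$ on $\Gamma(0)$ is, for a short time, a limit of flows with displacement current.
\end{remark}

The next theorem shows that the exponent in \eqref{h2} is sharp. It concerns the equilibrium
\begin{equation}\label{eq}
\hat\vp=0,\qquad\hat v=0,\qquad\widehat H=(0,0,1),\qquad\widehat\cH=(0,1,0),\qquad\widehat\cE=0,
\end{equation}
for which $\mathfrak m=1$.

\begin{theorem}\label{th3}
Let $1/2\le\alpha<1$ and $m\in\mathbb N$. There are $C>0$ and, for all small $\ep$, smooth compatible data with
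\[
\vp_0=0,\qquad Q=0,\qquad\|U_0-\widehat U\|_m+\|V_0-\widehat V\|_m\le C\ep^\alpha,
\]
that have the following property. For every $K$, if $\ep$ is small enough, there is no smooth $K$-stable solution with these data such that
\begin{equation}\label{curv}
\sup_{x'}|\nabla'^2\vp(t,x')|\le\ep^{-(1-\alpha)/2}\qquad\mbox{for }\ 0\le t\le C\ep^{1-\alpha}|\log\ep| .
\end{equation}
\end{theorem}

\begin{remark}
These data generate a smooth local solution by Corollary \ref{cor}. So, within a time tending to zero, the curvature becomes large, or $K$-stability is lost, or the solution breaks down. Taking $\alpha=1-1/j$, $m=K=j$ and letting $j\to\infty$ slowly as $\ep\to0$, we get a single family of data that is $O(\ep^\alpha)$-close to \eqref{eq} in every $H^m$, for every $\alpha<1$, and for which the conclusion of Theorem \ref{th1} fails on every fixed time interval. We do not determine which of the three events occurs first, nor whether convergence survives in a weak norm. Logarithmic relaxations of \eqref{h2} are also left open.
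\end{remark}

\section{Energy inequality for the linearized problem}\label{s4}

\subsection{The equations in the fixed domains}

Let $\bi=(1,0,0)$, $N=(1,-\p_2\psi,-\p_3\psi)$ and $\fa w=(w\cdot N,Jw_2,Jw_3)$. A vector field $w$ is divergence free in the variables $x$ if and only if $\fa w$ is divergence free in the variables $y$. Put
\begin{equation}\label{const}
\begin{gathered}
u=\fa v,\qquad g=\fa H,\qquad b=\fa\cH,\qquad d=\fa\cE,\\
e=\cE+\cE_1\nabla\psi+\ep\p_t\psi\,\bi\times\cH,\qquad h=\cH+\cH_1\nabla\psi-\ep\p_t\psi\,\bi\times\cE .
\end{gathered}
\end{equation}
Let $\Pi^j=(v_jv-H_jH,\ v_jH-H_jv)$, $P^1=N_j\Pi^j-\p_t\psi\,U$, and $P^j=J\Pi^j$ for $j=2,3$. Then \eqref{mhd}--\eqref{wall} become
\begin{equation}\label{flat}
\left\{\begin{array}{ll}
\dv u=\dv g=0,\quad\p_t(JU)+\p_jP^j+(\fa^{\sf T}\nabla q,0)=0&\mbox{in }\Omega^+,\\[2pt]
\dv b=\dv d=0,\quad\ep\p_tb+\nabla\times e=0,\quad\ep\p_td-\nabla\times h=0&\mbox{in }\Omega^-,\\[2pt]
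u_1=\p_t\psi,\ \ g_1=0\ \mbox{ on }\p\Omega^+,\qquad b_1=e_2=e_3=0\ \mbox{ on }\p\Omega^- .
\end{array}\right.
\end{equation}
Conservation of \eqref{cons} follows by integrating the equations for $b_2,b_3,d_1$. We call a smooth solution of \eqref{flat} with $J>0$ a {\it state}. A state need not satisfy \eqref{bal}, and we denote its defect by $\cP=(q-q^-)|_\Gamma$.

The vector $F=(u,g,b,d,e,h,JU,P^1,P^2,P^3,q^-)$ is a polynomial function of $Y$. System \eqref{flat} is linear, with constant coefficients, in $F$, $\psi$ and $\fa^{\sf T}\nabla q$. A {\it variation} of a state is a collection of smooth functions
\[
Z\vp,\quad ZU,\quad ZV,\quad Zq,\quad ZF,\quad Z(\fa^{\sf T}\nabla q)
\]
that satisfies these linear relations, $Z\psi$ being the lift of $Z\vp$. For example, $Z$ may be a derivative in $(t,y')$, or the difference with another state. We set $ZY=(Z\psi,\nabla Z\psi,\p_tZ\psi,ZU,ZV)$ and $Z\cP=(Zq-Zq^-)|_\Gamma$. The failure of the chain rule is measured by
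\[
r=ZF-F_Y(Y)ZY,\qquad r_q=Z(\fa^{\sf T}\nabla q)-\fa^{\sf T}\nabla Zq-(\fa_YZY)^{\sf T}\nabla q .
\]
Finally, let
\[
D=\|ZY\|,\qquad R=\|r\|_1+\|\p_tr\|+\|r_q\|,\qquad\cM\chi=\p_t\chi+\dv'(\chi\,v'|_\Gamma).
\]

\begin{lemma}\label{L1}
There are an absolute integer $k_0$ and a positive function $\ep_0(K)$ such that the following holds for $0<\ep\le\ep_0(K)$. For every variation of a $K$-stable state there is a function $\fE(t)$ satisfying
\begin{gather}
C_1^{-1}(D^2+\|r\|^2)\le\fE\le C_1(D^2+\|r\|^2),\label{E1}\\
\frac{d\fE}{dt}\le\int_\Gamma Z\cP\;\cM Z\vp\,dy'+C_2(D^2+R^2).\label{E2}
\end{gather}
The constant $C_1$ depends only on $K$, $\ell$, and bounds for $1/J$ and for the spatial $C^{k_0}$ norm of $Y$. The constant $C_2$ depends in addition on the spatial $C^2$ norms of $\p_tY$ and $\nabla q$. Neither depends on $\ep$.
\end{lemma}

The proof uses only finitely many derivatives. It applies to states of class $C^{k_0+3}$ and to variations that are Lipschitz in $t$ with values in $H^2$; for the pressure terms, boundedness in $t$ is enough.

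\subsection{Good unknowns}

Write $\dot\vp=Z\vp$, $\dot\psi=Z\psi$, and let $O(r)$ denote $r$ multiplied by a smooth function of $Y$. We take $\ep_0$ so small that $\ep|\p_t\psi|\le1/2$. Define
\begin{gather*}
\dot u=Zu-\nabla\times(\dot\psi\,v\times\bi),\qquad\dot g=Zg-\nabla\times(\dot\psi\,H\times\bi),\\
\dot b=Zb-\nabla\times(\dot\psi\,\cH\times\bi),\qquad\dot e=Ze+\ep\p_t(\dot\psi\,\cH\times\bi)-\nabla(\dot\psi\,\cE_1),\\
\dot d=Zd-\nabla\times(\dot\psi\,\cE\times\bi),\qquad\dot h=Zh-\ep\p_t(\dot\psi\,\cE\times\bi)-\nabla(\dot\psi\,\cH_1).
\end{gather*}
These fields satisfy exactly the divergence constraints, the Maxwell equations and the wall conditions in \eqref{flat}. On $\Gamma$,
\begin{equation}\label{dbc}
\begin{gathered}
\dot u_1=\cM\dot\vp,\qquad\dot g_1=\dv'(\dot\vp H'),\qquad\dot b_1=\dv'(\dot\vp\cH'),\\
\dot e_2=\ep\p_t(\dot\vp\cH_3)-\p_2(\dot\vp\cE_1),\qquad\dot e_3=-\ep\p_t(\dot\vp\cH_2)-\p_3(\dot\vp\cE_1).
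\end{gathered}
\end{equation}
In particular $\cM\dot\vp$ has mean zero, so a function of $t$ may be added to $Z\cP$ in \eqref{E2}.

Let $\dot v=\fa^{-1}\dot u$ and $\dot H=\fa^{-1}\dot g$. Define $\dot\cH,\dot\cE$ by solving
\[
\dot e=\dot\cE+\dot\cE_1\nabla\psi+\ep\p_t\psi\,\bi\times\dot\cH,\qquad\dot h=\dot\cH+\dot\cH_1\nabla\psi-\ep\p_t\psi\,\bi\times\dot\cE ,
\]
and let $\dot q=Zq-J^{-1}\dot\psi\,\p_1q$. If $\dv(\fa w)=0$, a direct computation gives
\[
\nabla\times(\dot\psi\,w\times\bi)=(\fa_YZY)w+J^{-1}\dot\psi\,\fa\p_1w .
\]
The corresponding identities for the corrections in $\dot e$ and $\dot h$ are the vector products of the two Maxwell equations with $\bi$. Therefore
\begin{equation}\label{good}
(\dot U,\dot V)=Z(U,V)-J^{-1}\dot\psi\,\p_1(U,V)+O(r),\qquad\dot b=\fa\dot\cH+O(r),\qquad\dot d=\fa\dot\cE+O(r).
\end{equation}
Thus $\dot U,\dot V,\dot q$ are Alinhac's good unknowns up to $O(r)$. In the variables $x$ they satisfy
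\begin{equation}\label{lin}
\begin{array}{ll}
(\p_t+v\cdot\nabla)\dot v-(H\cdot\nabla)\dot H+\nabla\dot q=f_1,\quad&(\p_t+v\cdot\nabla)\dot H-(H\cdot\nabla)\dot v=f_2,\\[2pt]
\ep\p_t\dot\cH+\nabla\times\dot\cE=\ep f_3,&\ep\p_t\dot\cE-\nabla\times\dot\cH=\ep f_4,\\[2pt]
\dv\dot v=\dv\dot H=0,&\dv\dot\cH=f_5,\quad\dv\dot\cE=f_6,
\end{array}
\end{equation}
with $\|f_j\|\lesssim D+R$. The first line is Alinhac's form \cite{A} of the linearized conservation laws in \eqref{flat}, whose errors are $r_q$ and first derivatives of $O(r)$. The second line has the factor $\ep$ on the right because, by \eqref{good}, the errors occur only in $\dot b,\dot d$, which enter through $\ep\p_t$.

\subsection{The boundary terms}

In this subsection $\approx$ means equality up to $O(D^2+R^2)$. Note that $|\dot\vp|_{1/2}+|\p_t\dot\vp|_{-1/2}\lesssim D$. Also $|r|_{1/2}\lesssim R$, and $|\dot\cE_N|_{-1/2}\lesssim D+R$, where $\dot\cE_N=\dot\cE\cdot N=\dot d_1+O(r)$. The plasma equations give
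\begin{equation}\label{pl}
\frac{d}{dt}\,\frac12\int_{\Omega^+(t)}|\dot U|^2dx\approx\int_\Gamma\dot q\,\cM\dot\vp .
\end{equation}

In vacuum let $w=(1+y_1)\,v|_\Gamma$, and use the density of the secondary symmetrization \cite{T12},
\[
\mathfrak e=\tfrac12|\dot V|^2-\ep\,w\cdot(\dot\cE\times\dot\cH).
\]
Let $\Sigma=\dot\cE\otimes\dot\cE+\dot\cH\otimes\dot\cH-\frac12|\dot V|^2I$. By \eqref{lin}, $\p_t\mathfrak e+\dv(\ep^{-1}\dot\cE\times\dot\cH+\Sigma w)$ is $O(D^2+R^2)$ in $L^1$. We have the algebraic identity
\[
\ep^{-1}\dot\cE\times\dot\cH+\Sigma w-\mathfrak e\,w=\ep^{-1}E\times B,\qquad E=\dot\cE+\ep w\times\dot\cH,\quad B=\dot\cH-\ep w\times\dot\cE .
\]
The flux vanishes on the wall, and $w\cdot N=\p_t\vp$ on $\Gamma$. Hence
\begin{equation}\label{vac}
\frac d{dt}\int_{\Omega^-(t)}\mathfrak e\,dx\approx-\int_\Gamma\mathcal Q,\qquad\mathcal Q=\ep^{-1}(E_{\tau_2}B_{\tau_3}-E_{\tau_3}B_{\tau_2}).
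\end{equation}
Here the subscripts denote scalar products with $\tau_2=(\p_2\vp,1,0)$ and $\tau_3=(\p_3\vp,0,1)$. Since $w=\p_t\vp\,\bi+v_2\tau_2+v_3\tau_3$ on $\Gamma$,
\[
E_{\tau_2}=\dot e_2+\ep v_3\dot\cH_N,\quad E_{\tau_3}=\dot e_3-\ep v_2\dot\cH_N,\quad B_{\tau_2}=\dot h_2-\ep v_3\dot\cE_N,\quad B_{\tau_3}=\dot h_3+\ep v_2\dot\cE_N .
\]
Put $\mu=\cE_1+\ep v_2\cH_3-\ep v_3\cH_2$. From \eqref{dbc} and $\dot\cH_N=\dot b_1+O(r)$ we get
\[
E_{\tau_2}=-\p_2(\mu\dot\vp)+\ep\cH_3\cM\dot\vp+\ep a_3,\qquad E_{\tau_3}=-\p_3(\mu\dot\vp)-\ep\cH_2\cM\dot\vp-\ep a_2 .
\]
Here $a_j=c_j\dot\vp+O(r)$, and the $c_j$ are polynomials in $v,\cH,\nabla'v,\nabla'\cH,\p_t\cH$.

Insert these expressions into $\mathcal Q$. We integrate the terms containing $\ep^{-1}$ by parts and use $\p_2\dot h_3-\p_3\dot h_2=\ep\p_t\dot d_1$. They give
\[
\int_\Gamma\mu\dot\vp\,\big(\p_t\dot d_1+\dv'(v'\dot\cE_N)\big)\approx\frac d{dt}\int_\Gamma\mu\dot\vp\,\dot d_1-\int_\Gamma\mu\,\dot\cE_N\,\cM\dot\vp .
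\]
By \eqref{bc}, $\cH=\cH_2\tau_2+\cH_3\tau_3$ and $\cE=\cE_1N+\ep\p_t\vp\,\cH\times\bi$ on $\Gamma$. It follows that
\[
\cH_2B_{\tau_2}+\cH_3B_{\tau_3}-\mu\dot\cE_N=\cH\cdot\dot\cH-\cE\cdot\dot\cE .
\]
Therefore
\begin{equation}\label{Q}
\int_\Gamma\mathcal Q\approx\frac d{dt}\int_\Gamma\mu\dot\vp\,\dot d_1+\int_\Gamma(\cH\cdot\dot\cH-\cE\cdot\dot\cE)\,\cM\dot\vp+\int_\Gamma(a_2\dot h_2+a_3\dot h_3).
\end{equation}

To treat the last integral, extend $(0,-a_3,a_2)$ to a vector field $\zeta$ in $\Omega^-$. We do so by replacing $\dot\vp$ with $\dot\psi$, keeping the $c_j$ independent of $y_1$, and multiplying by $1+y_1$. Since \eqref{max} expresses $\ep\p_t\cH$ through spatial derivatives,
\[
\|\zeta\|_1+\ep\|\p_t\zeta\|\lesssim D+R,\qquad\ep\|\zeta\|\le C_1(|\dot\vp|_0+\|r\|).
\]
The divergence theorem, applied to $\dot h\times\zeta$, now gives
\[
\int_\Gamma(a_2\dot h_2+a_3\dot h_3)=\int_{\Omega^-}(\ep\,\zeta\cdot\p_t\dot d-\dot h\cdot\nabla\times\zeta)\,dy\approx\frac d{dt}\,\ep\int_{\Omega^-}\zeta\cdot\dot d\,dy .
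\]
By \eqref{good}, $\dot q-\cH\cdot\dot\cH+\cE\cdot\dot\cE=Z\cP+c\dot\vp+O(r)$ on $\Gamma$, where $c$ involves only $Y$, $\p_1V$ and $\p_1q$. Adding \eqref{pl} and \eqref{vac} and using \eqref{Q}, we obtain \eqref{E2} for
\[
\fE=\frac12\int_{\Omega^+(t)}|\dot U|^2dx+\int_{\Omega^-(t)}\mathfrak e\,dx+\int_\Gamma\mu\dot\vp\,\dot d_1+\ep\int_{\Omega^-}\zeta\cdot\dot d\,dy+C_*\big(|\dot\vp|_0^2+\|r\|^2\big),
\]
where $C_*$ is any constant. Indeed, the time derivative of the last term is $O(D^2+R^2)$.

\subsection{Coercivity}

The upper bound in \eqref{E1} is clear. For the lower bound, let $\cN_\pm$ be the Dirichlet--Neumann operators of $\Omega^\pm(t)$ with zero Dirichlet condition on the wall. We normalize them so that $\langle\cN_\pm f,f\rangle_{L^2(\T^2)}$ is the Dirichlet integral of the harmonic extension of $f$. They are positive elliptic pseudodifferential operators with principal symbol
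\[
\lambda=\big(|N|^2|\eta|^2-(\nabla'\vp\cdot\eta)^2\big)^{1/2};
\]
see \cite[Ch.~7]{Tay}. If $a$ is divergence free in $\Omega^\pm(t)$, testing with harmonic gradients gives
\[
\int_{\Omega^\pm(t)}|a|^2dx\ge\langle\cN_\pm^{-1}(a\cdot N),a\cdot N\rangle .
\]
Apply this to $\dot H$, $\fa^{-1}\dot b$ and $\fa^{-1}\dot d$, and use \eqref{dbc}. For $0<\kappa<1$, with norms taken in the variables $x$, we find
\[
(1-\kappa)\big(\|\dot H\|^2+\|\fa^{-1}\dot b\|^2+\|\fa^{-1}\dot d\|^2\big)+2\int_\Gamma\mu\dot\vp\,\dot d_1\ge\langle\mathcal S\dot\vp,\dot\vp\rangle ,
\]
where $\mathcal S$ has principal symbol
\[
\lambda^{-1}\Big\{(1-\kappa)\big((H'\cdot\eta)^2+(\cH'\cdot\eta)^2\big)-(1-\kappa)^{-1}\mu^2\lambda^2\Big\}.
\]
Let $\xi$ be the tangent vector with $\xi\cdot\tau_j=\eta_j$. Then $H'\cdot\eta=H\cdot\xi$, $\cH'\cdot\eta=\cH\cdot\xi$ and $\lambda=|N||\xi|$. Moreover $\mu^2|N|^2=|\cE|^2+O(\ep)$. By \eqref{stab}, the symbol is at least $c|\eta|$ when $\kappa$ and $\ep$ are small in terms of $K$. G\aa rding's inequality yields $\langle\mathcal S\dot\vp,\dot\vp\rangle\ge c|\dot\vp|_{1/2}^2-C|\dot\vp|_0^2$. Its constants involve finitely many spatial derivatives of $Y$, and this fixes $k_0$.

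We also require $\ep|w|\le\kappa/2$. By \eqref{good}, $\fE$ then controls $\|\dot U\|^2+\|\dot V\|^2+|\dot\vp|^2_{1/2}+\|r\|^2$ when $C_*$ is large. Finally, $\cM\dot\vp$ is the normal trace of $\dot u$, so $|\p_t\dot\vp|_{-1/2}\lesssim\|\dot v\|+|\dot\vp|_{1/2}$. This proves \eqref{E1} and Lemma \ref{L1}.\qed

\medskip
If $Z$ is the difference of two solutions, then $r$ is quadratic in $ZY$ and $r_q=-(\fa_YZY)^{\sf T}\nabla Zq$. Hence $R\lesssim D$, and Gronwall's lemma shows that {\it $K$-stable solutions are unique for $\ep\le\ep_0(K)$}.

\section{Existence of solutions for a fixed speed of light}\label{s5}

In this section we fix $K$-stable compatible data and $\ep\le\ep_0(2K)$. Constants may depend on them. We regard \eqref{bal} as a single equation for $\vp$, and solve it by a Galerkin method in space and time. The use of one high-order coercivity inequality for this purpose is in the spirit of Kato and Lai \cite{KL}.

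\subsection{Prescribed motions of the interface}

A {\it motion} is a smooth function $\vp$ on $[0,T]\times\T^2$ with constant mean such that $\vp-\vp^\sharp$ is flat at $t=0$, $J>0$ and $\ep|\p_t\psi|<1$. For a given motion, \eqref{flat} splits into two standard problems.

The vacuum problem is linear. The matrix taking $(h,e)$ to $(b,d)$ is symmetric and positive definite, the boundary matrix is constant, and the condition $e'=0$ is maximally nonnegative. The data are compatible to all orders, so there is a unique smooth solution on $[0,T]$; see \cite{S96}. The remaining constraints are propagated.

For the plasma, the fields $z^\pm=v\pm H$ satisfy $\p_tz^\pm+(z^\mp\cdot\nabla)z^\pm+\nabla q=0$ in the variables $x$. Both transport operators are tangent to the moving boundary. The pressure solves
\[
\Delta q=-\p_iz^+_j\p_jz^-_i,\qquad-N\cdot\nabla q|_{\Gamma(t)}=\p_t^2\vp+2v'\cdot\nabla'\p_t\vp+z_i^+z_j^-\p_{ij}\vp,\qquad\p_1q|_{x_1=1}=0 .
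\]
So $\nabla q$ is as regular as $U$, and the classical local theory for a fixed domain \cite{Te,S93} applies without change. There is a unique smooth solution, which continues as long as $U$ stays bounded in $C^1$. We normalize $q$ so that the defect $\cP(\vp)$ has mean zero. By compatibility, $\cP(\vp)$ is flat at $t=0$.

We record the identities that recover normal derivatives. Let $\varpi$ be the curl of $U$ in the variables $x$. The curls of $z^\pm$ satisfy transport equations along $\p_t+z^\mp\cdot\nabla$, with right-hand sides quadratic in $\nabla U$. The divergence constraints and the Maxwell equations give
\begin{equation}\label{normal}
\p_1U=\mathcal A_+(Y)(\p_2U,\p_3U,\varpi),\qquad\p_1V=\mathcal A_-(Y)(\ep\p_tV,\p_2V,\p_3V),
\end{equation}
with smooth matrices $\mathcal A_\pm$. The second identity uses $\ep|\p_t\psi|<|N|$.

The usual energy estimates for these two problems, with Sobolev embedding, give the following bounds with a fixed loss of derivatives. All $C^k$ norms here are taken in space and time. There is an absolute integer $s$ such that, if a motion $\vp^a$ has a state on $[0,T]$, $T\le T_1$, and
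\begin{equation}\label{B}
\|\vp^a\|_{C^{k+s}}+\|U^a\|_{C^3}+\|1/J^a\|_{C^0}\le B,\qquad\ep|\p_t\psi^a|\le1/2,
\end{equation}
then $\|(Y^a,q^a)\|_{C^k}\le C=C(k,B,T_1)$. Moreover, every motion with $\|\vp-\vp^a\|_{C^{k+s}}\le1/C$ has a state on $[0,T]$, and
\begin{equation}\label{crude}
\|(Y-Y^a,\,q-q^a)\|_{C^k}+\|\cP(\vp)-\cP(\vp^a)\|_{C^k}\le C\|\vp-\vp^a\|_{C^{k+s}} .
\end{equation}
By continuity, the state and $\cP(\vp)$ are also defined for $C^{k+s}$ limits of motions.

\subsection{Exact solutions near approximate ones}

Put $p=s+4$ and $n_0=10p+2k_0$.

\begin{proposition}\label{P1}
For $n\ge n_0$ and $B,T_1>0$ there are $\delta_0,C>0$ with the following property. Let $\vp^a$ be a motion on $[0,T]$, $T\le T_1$, whose state is $\frac32K$-stable and satisfies \eqref{B} with $k=n+2$. Suppose that $\|\cP(\vp^a)\|_{C^{n+p+1}}\le\delta$, where $0<\delta\le\delta_0$. Then $\cP(\vp)=0$ has a solution on $[0,T]$ which is a $C^{n+2p+1}$ limit of motions, and $\|Y-Y^a\|_{C^0}\le C\delta$.
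\end{proposition}

\begin{proof}
{\it Step 1. Norms.} Let $M=n+5p$ and
\[
A=\p_t+|D'|,\qquad L=A^n(1+\theta A)^{M-n},\qquad\omega(t)=\Big(\frac1t-\frac1T\Big)^{2p}e^{-2\gamma t}.
\]
We shall choose $\gamma\ge1$ in terms of $n,B,T_1$. We take $0<\theta\le1$ so small that
\begin{equation}\label{theta}
\theta\|(Y^a,q^a)\|_{C^{M+2}}\le1,\qquad\theta\|\cP(\vp^a)\|_{C^{M+p+1}}\le\delta .
\end{equation}
A subscript $\omega$ denotes the $L^2(\omega\,dt)$ norm in time. Since $-\omega'\ge2\gamma\omega$, integration by parts gives, for $f$ vanishing near $t=0$,
\[
\gamma\|f\|_\omega\le\|\p_tf\|_\omega,\qquad\|Af\|_\omega^2\ge\|\p_tf\|_\omega^2+\|\,|D'|f\|_\omega^2,\qquad\|(1+\theta A)f\|^2_\omega\ge\|f\|^2_\omega+\theta^2\|Af\|^2_\omega .
\]
Consequently, for derivatives $\p^\beta$ in $(t,y')$,
\begin{equation}\label{ell}
\theta^{(|\beta|-n)_+}\|\p^\beta f\|_\omega\lesssim\|Lf\|_\omega,\qquad|\beta|\le M .
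\end{equation}
The same holds with any Sobolev norm in $y'$.

Let $\mathcal X$ be the space of smooth functions on $[0,T]\times\T^2$ that have mean zero and vanish near $t=0$. The operator $L$ is a bijection of $\mathcal X$. For $\chi\in\mathcal X$ put
\[
[\chi]^2=\int_0^T\omega\,\big(|\chi|_{1/2}^2+|\p_t\chi|^2_{-1/2}\big)dt,\qquad\vp=\vp^a+L^{-1}\chi .
\]
By \eqref{ell}, Taylor's formula with $p+1$ time derivatives, and Sobolev embedding in $y'$,
\begin{equation}\label{emb}
\|\vp-\vp^a\|_{C^{n-p-3}}+\theta^{M-n}\|\vp-\vp^a\|_{C^{M-p-3}}\le C_\gamma[\chi].
\end{equation}
So, if $[\chi]$ is small, then $\vp$ has a $2K$-stable state on $[0,T]$. By \eqref{crude}, $W=Y-Y^a$ and $q-q^a$ are then bounded by $1$ in $C^{n-2p+1}$. Note that $n-2p+1\ge\max(M/2+1,\,k_0+3)$.

{\it Step 2. The remainders.} We apply Lemma \ref{L1} to the variation $Zf=L(f-f^a)$, for which $Z\vp=\chi$. Let
\[
\nt W\nt=\sum_{|\beta|\le M}\theta^{(|\beta|-n)_+}\|\p^\beta W\| ,
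\]
where now all derivatives in $(t,y)$ are included. We claim that, for large $\gamma$,
\begin{equation}\label{claim}
R\lesssim\nt W\nt,\qquad\nt W\nt_\omega\lesssim\|D\|_{\omega},
\end{equation}
with constants independent of $\gamma$ and $\theta$.

Write $|D'|$ by means of Riesz transforms. Then $L=\sum\theta^{|\beta|-n}\mathcal R_\beta\p^\beta$, with $\beta$ tangential and $n\le|\beta|\le M$. Each $\mathcal R_\beta$ is a multiplier of order zero in $y'$, and it is constant if $\p^\beta$ is a pure time derivative. Hence
\[
r=\sum\theta^{|\beta|-n}\big(\mathcal R_\beta r_\beta+[\mathcal R_\beta,F_Y(Y)]\p^\beta W\big),\qquad r_\beta=\p^\beta\big(F(Y)-F(Y^a)\big)-F_Y(Y)\p^\beta W .
\]
The operators $[\mathcal R_\beta,f]\p_j$, $j=2,3$, are bounded on $L^2(\T^2)$ with norm $\lesssim\|f\|_{C^3}$. So the commutator terms and their first derivatives are $O(\nt W\nt)$.

By the Leibniz rule, $r_\beta$ and its first derivatives are sums of products of derivatives of $W$ and $Y^a$, of total order at most $|\beta|+1$. Each product contains $W$, and only through derivatives of order at most $|\beta|$. We put the highest derivative of $W$ in $L^2$. The other derivatives of $W$ have order at most $M/2+1$ and are bounded. Derivatives of $Y^a$ of order at most $n+2$ are bounded as well. A higher derivative of $Y^a$ occurs only if $|\beta|>n$ and $W$ carries fewer than $n$ derivatives. In that case a spare factor $\theta$ is available, and \eqref{theta} applies.

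The term $r_q$ is treated in the same way. It contains at most $|\beta|-1$ derivatives of $\nabla(q-q^a)$, and the momentum equation expresses them through at most $|\beta|$ derivatives of $W$. This proves the first claim.

For the second claim, \eqref{ell} bounds the tangential derivatives of $W$ by $\|D\|_\omega$. It also bounds all derivatives of the components of $W$ that involve $\psi$, because these are lifts of functions on $\Gamma$. The transport equations for the curls, with the same product estimates, give
\[
\theta^{(|\beta|+1-n)_+}\|\p^\beta(\varpi-\varpi^a)\|_\omega\lesssim\gamma^{-1}\nt W\nt_\omega,\qquad|\beta|\le M-1 .
\]
Now subtract the identities \eqref{normal} for the two states, and argue by induction on the number of normal derivatives. The commutators contain one derivative of $W$ less, so they are also $O(\gamma^{-1}\nt W\nt_\omega)$. We get $\nt W\nt_\omega\lesssim\|D\|_\omega+\gamma^{-1}\nt W\nt_\omega$, and \eqref{claim} follows.

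{\it Step 3. Galerkin approximation.} For $\tilde\chi\in\mathcal X$ define
\[
\mathcal G(\chi;\tilde\chi)=\int_0^T\!\!\int_\Gamma\omega\,L\cP(\vp)\;\cM\tilde\chi ,
\]
where $\cM$ is formed with the state of $\vp$. Multiply \eqref{E2} by $\omega$ and integrate. The left-hand side is at least $2\gamma C_1^{-1}\|D\|^2_\omega$. For large $\gamma$, now fixed, it absorbs the last term by \eqref{claim}. Since $\cP(\vp^a)$ is flat, \eqref{theta} gives $|L\cP(\vp^a)|_{1/2}\lesssim\delta t^p$. Hence
\[
\mathcal G(\chi;\chi)\ge c[\chi]^2-C\delta[\chi].
\]
This is positive on a sphere $[\chi]=C'\delta$, and Steps 1 and 2 apply in the corresponding ball if $\delta_0$ is small.

Choose increasing finite-dimensional spaces $\mathcal X_j\subset\mathcal X$ such that each element of $\mathcal X$ is a $C^\infty$ limit of elements of $\bigcup\mathcal X_j$ vanishing on a common neighborhood of $t=0$. By Brouwer's theorem there is $\chi_j\in\mathcal X_j$ with $[\chi_j]\le C'\delta$ and $\mathcal G(\chi_j;\cdot)=0$ on $\mathcal X_j$.

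{\it Step 4. Passage to the limit.} By \eqref{emb}, a subsequence of the motions $\vp_j$ converges in $C^{M-p-4}\subset C^{n+2p+1}$ to some $\vp$. By \eqref{crude}, the states and the defects converge in $C^{M-2p}$. In $\mathcal G$ we move $2p$ factors $A$ onto $\omega\cM\tilde\chi$. No boundary terms appear, because $\omega$ vanishes to order $2p$ at $T$. In this form the equation $\mathcal G=0$ passes to the limit. By density it holds for all $\tilde\chi\in C^{2p+2}$ that have mean zero and vanish near $t=0$.

Given a mean zero $\xi\in C_0^\infty((0,T)\times\T^2)$, the transport equation $\cM\tilde\chi=\xi/\omega$ has such a solution. Therefore $L\cP(\vp)=0$ in the sense of distributions on $(0,T)\times\T^2$. Near $t=0$ we have $\omega\simeq t^{-2p}$, so \eqref{ell} gives
\[
\|\vp-\vp^a\|_{C^s([0,t]\times\T^2)}=O(t^{M+p-s-5/2})=o(t^M).
\]
By \eqref{crude} on $[0,t]$, also $\cP(\vp)=o(t^M)$. Each Fourier coefficient of $\cP(\vp)$ thus solves a linear differential equation of order $M$ with constant coefficients, and is $o(t^M)$. So it vanishes.
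\end{proof}

\begin{corollary}\label{cor}
Let $\ep\le\ep_0(2K)$ and $k_1=n_0+2p+1$. Smooth compatible $K$-stable data generate a smooth solution on some time interval. If a smooth solution on $[0,T^*)$ is $K$-stable, and $\|Y\|_{C^{k_1}}$ and $1/J$ are bounded, then it extends smoothly beyond $T^*$.
\end{corollary}

\begin{proof}
Extend $\vp$ beyond $T^*$ as a $C^{n_0+2p}$ function with constant mean. For the first assertion take $T^*=0$ and $\vp=\vp^\sharp$. The state exists slightly beyond $T^*$. Its defect is of class $C^{n_0+p+1}$ and vanishes up to $T^*$ (it is flat if $T^*=0$). Hence the defect is arbitrarily small in this norm on $[0,T^*+\tau]$ for small $\tau$. Extend $\vp-\vp^\sharp$ by zero for $t<0$, shift it forward in time and mollify. This gives motions to which Proposition \ref{P1} applies with $n=n_0$. We obtain a solution on $[0,T^*+\tau]$, which we may assume to be $\frac54K$-stable.

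Suppose that this solution is a $C^{n+2p}$ limit of motions for some $n\ge n_0$. Applying Proposition \ref{P1} to these motions gives a solution on the same interval that is a $C^{n+2p+1}$ limit of motions. By uniqueness it is the same solution. By induction it is smooth.
\end{proof}

\section{Uniform estimates and the nonrelativistic limit}\label{s6}

\subsection{Weighted time derivatives}

Let $Z_0=I$ and $Z_k=\ep^{k-1}\p_t^k$ for $k\ge1$. For $k\ge1$ we have
\begin{equation}\label{leib}
\ep\p_tZ_k=Z_{k+1},\qquad Z_k(fg)=fZ_kg+gZ_kf+\ep\sum_{0<j<k}\binom kjZ_jf\,Z_{k-j}g .
\end{equation}
Put
\[
\mathsf N_k=\sum_{j\le k}\|Z_jY\|_{m-j},\qquad\mathsf N=\mathsf N_m,\qquad S=(\psi,\nabla\psi,\p_t\psi,U).
\]
We take $m_0=k_1+2$ and choose $\ell$ so that $J\ge1/(2K)$ initially. Below, $C_0$ denotes constants and $C(\cdot)$ increasing functions that depend only on $m$ and $K$.

\begin{lemma}\label{L2}
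For a smooth solution with $J\ge1/(4K)$ and $0\le k\le m-1$,
\[
\|Z_kq\|_{m-k}\le C(\mathsf N_k),\qquad\|Z_{k+1}S\|_{m-k-1}\le\ep^{\min(k,1)}C(\mathsf N_k).
\]
Under \eqref{h1} and \eqref{h2}, $\mathsf N(0)\le C_0$.
\end{lemma}

\begin{proof}
Let $\mathsf G=J^{-1}\fa\fa^{\sf T}$. The pressure solves
\[
\dv(\mathsf G\nabla q)=-\dv\big(\fa\,(z^-\cdot\nabla_x)z^+\big),\qquad q|_\Gamma=q^-,\qquad\p_1q|_{y_1=1}=0 .
\]
The vector field on the right has zero normal component on the wall. Apply $Z_k$. Elliptic regularity and induction on $k$ give the first bound.

Equations \eqref{mhd} and $\p_t\vp=u_1|_\Gamma$ now give the second bound for $U$, $\psi$ and $\nabla\psi$. The factor $\ep$ comes from $Z_{k+1}=\ep Z_k\p_t$ when $k\ge1$. By \eqref{leib} the same bound holds for $Z_{k+1}u$. This field is divergence free and its normal trace is $Z_{k+1}\p_t\vp$, so the bound holds for $\p_t\psi$ too.

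For $k\ge1$,
\begin{equation}\label{curl}
Z_{k+1}b=-\nabla\times Z_ke,\qquad Z_{k+1}d=\nabla\times Z_kh .
\end{equation}
Therefore $\mathsf N_{k+1}\le C(\mathsf N_k)$ for $k\ge1$. At $t=0$, \eqref{h1} bounds $\mathsf N_0$, and \eqref{h2} bounds $\|\p_tV\|_{m-1}$ and hence $\mathsf N_1$.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Suppose that a smooth solution satisfies $\mathsf N\le\mathsf N^*$ on $[0,t]$, and that
\begin{equation}\label{small}
(t+\ep)\,C(\mathsf N^*)\le1
\end{equation}
for a sufficiently large function $C(\cdot)$. We show that $\mathsf N\le C_0$ on $[0,t]$.

We have $\|Y(t)-Y(0)\|_{m-1}\le t\mathsf N^*$. So the solution is $2K$-stable, $J\ge1/(4K)$ and $\|Y\|_{m-1}\le C_0$. In Lemma \ref{L1} we may therefore take $C_1=C_0$ and $C_2=C(\mathsf N^*)$. This is where a uniform bound on $\p_tV$ is needed.

{\it Tangential derivatives.} Apply Lemma \ref{L1} with $Z=\p_2^i\p_3^{m-i}$, $0\le i\le m$, and with $Z=Z_k$, $1\le k\le m$. In both cases $Z\cP=0$. In the first case, $r$ is a sum of products in which each factor carries at most $m-1$ derivatives in $y'$. Its gradient and time derivative are thus controlled by $\|Y\|_m$ and $\|Z_1Y\|_{m-1}$. In the second case, by \eqref{leib}, $r$ is $\ep$ times a sum of products of the $Z_jY$ with $j<k$. This factor $\ep$ compensates for the time derivative in $R$. The terms $r_q$ are bounded by Lemma \ref{L2}. Thus $R\le C(\mathsf N^*)$, while $\fE(0)\le C_0$. By \eqref{E1}, \eqref{E2} and \eqref{small},
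\begin{equation}\label{tang}
\sum_{i=0}^m\|\p_2^i\p_3^{m-i}Y\|+\sum_{k=1}^m\|Z_kY\|\le C_0 .
\end{equation}
In particular $|\vp|_{m+1/2}+|\p_t\vp|_{m-1/2}\le C_0$.

{\it Normal derivatives.} The transport equations for the curls give $\|\varpi\|_{m-1}\le C_0+tC(\mathsf N^*)$. Also $\|\ep\p_tV\|_{m-1}\le\ep\mathsf N^*$. By \eqref{normal}, \eqref{tang} and induction on the number of normal derivatives, $\mathsf N_0\le C_0$. Lemma \ref{L2} and \eqref{small} then yield $\|Z_kS\|_{m-k}\le C_0$ for all $k\le m$.

{\it Mixed derivatives of the vacuum fields.} Let $1\le k\le m-1$. By \eqref{const}, \eqref{leib} and the bounds just proved,
\[
\|Z_kb-\mathsf GZ_kh\|_{m-k}+\|Z_kd-\mathsf GZ_ke\|_{m-k}\le C_0+\ep C(\mathsf N^*).
\]
Combine this with \eqref{curl}, with $\dv Z_kb=\dv Z_kd=0$, and with the boundary conditions $Z_kb_1=0$, $Z_ke'=0$. We obtain two elliptic div-curl problems, for $Z_kh$ and for $Z_ke$. They give
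\[
\|Z_kV\|_{m-k}\le C_0\big(1+\|Z_{k+1}V\|_{m-k-1}+\|Z_kV\|\big).
\]
Descending induction from $k=m$, using \eqref{tang}, proves $\mathsf N\le C_0$.

Now take $\mathsf N^*=2C_0$. Choose $T$ and $\ep_*\le\ep_0(4K)$ so that \eqref{small} holds for $t\le T$ and $\ep\le\ep_*$. By continuity, the local solution of Corollary \ref{cor} satisfies $\mathsf N\le C_0$ as long as it exists in $[0,T]$. For fixed $\ep$ this bounds $Y$ in $C^{m-2}$. So the solution exists on all of $[0,T]$, and it satisfies \eqref{unif}. Any other smooth solution is $4K$-stable for a short time after an instant at which the two coincide, so uniqueness follows from Section \ref{s4}.\qed

\subsection{Proof of Theorem \ref{th2}}

By \eqref{unif}, a subsequence of $Y^\ep$ converges in $C([0,T];H^{m-1})$, and the pressures converge weakly. The limit satisfies \eqref{unif}, solves \eqref{mhd}--\eqref{bal} with $\ep=0$, and conserves \eqref{cons}. It remains to prove \eqref{rate} for an arbitrary solution $Y^0$ of the quasi-static problem in this class. Uniqueness and convergence of the whole family then follow.

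The fields $b^0,d^0$ are determined by $\nabla\psi^0$ and the constants \eqref{cons} through elliptic problems. Since $\p_t^2\psi^0\in L^\infty H^{m-1}$, we have $\p_t^2(b^0,d^0)\in L^\infty H^{m-2}$. The field $\p_tb^0$ is divergence free and tangent to $\p\Omega^-$, and its tangential components have mean zero. The field $\p_td^0$ is divergence free and has zero flux through $\Gamma$. These are the solvability conditions for
\[
\nabla\times e^1=-\p_tb^0,\qquad e^1_2=e^1_3=0\ \mbox{ on }\p\Omega^-,\qquad\nabla\times h^1=\p_td^0 .
\]
We solve these problems by fixed bounded linear operators, so that $e^1,h^1$ are Lipschitz in $t$ with values in $H^{m-2}$.

Replace $e^0,h^0$ by $e^0+\ep e^1$, $h^0+\ep h^1$. The resulting collection satisfies the linear relations \eqref{flat} with the parameter $\ep$ exactly, and it satisfies \eqref{const} up to $O(\ep)$. Its difference with the solution $Y^\ep$ is therefore a variation with $Z\cP=0$ and $R\lesssim D+\ep$. Moreover $\|r(0)\|\lesssim D(0)+\ep$. Lemma \ref{L1} and Gronwall's lemma give \eqref{rate}.\qed

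\section{Parametric resonance of the interface}\label{s7}

We now prove Theorem \ref{th3}. The notation of this section is independent of Sections \ref{s4}--\ref{s6}, and a prime denotes a derivative. Put
\[
\delta=\ep^\alpha,\qquad\nu=\ep^{(1-\alpha)/2},\qquad\varsigma=\ep^{m+2},\qquad\kappa=\frac{1-\alpha}{16(m+2)},\qquad k=\Big\lfloor\frac\pi{2\ep}\Big\rfloor .
\]
Then $\ep=\nu^2\delta$ and $\delta\le\nu$. We multiply $t$, $x$ and $\vp$ by $k$. This leaves the equations unchanged and moves the walls to $x_1=\pm k$. Our solutions will be independent of $x_3$ and $2\pi$-periodic in the new variable $x_2$. All integrals are taken over one period.

\subsection{A standing wave and its perturbation}

We use fields of the form
\begin{equation}\label{2d}
v=(v_1,v_2,0),\qquad H=(0,0,1),\qquad\cH=(-\p_2A,\p_1A,0),\qquad\cE=(0,0,\ep\p_tA).
\end{equation}
For them, $v$ solves the two-dimensional Euler equations, and
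\begin{equation}\label{wave}
\ep^2\p_t^2A=\Delta A,\qquad A|_{\Gamma(t)}=0,\qquad A|_{x_1=-k}=-k,\qquad q|_{\Gamma(t)}=\cL(A),
\end{equation}
where $\cL(A)=\frac12(|\nabla A|^2-\ep^2(\p_tA)^2)$.

Let $f$ be a smooth, even, $2\pi$-periodic function of mean zero that decreases from $1$ to $-1$ on $[0,\pi]$. We take it so close to a square wave that
\begin{equation}\label{f1}
f_1:=\frac2\pi\int_0^\pi f(s)\cos s\,ds\ge\frac4{\pi(1+\kappa/2)} .
\end{equation}
With $\omega=\pi/(\ep k)=2+O(\ep)$, put
\[
G(t,x_1)=x_1+\frac\delta2\int_{-x_1}^{x_1}f\big(\omega(t+\ep s)\big)ds,\qquad\beta(t)=\p_1G(t,0)=1+\delta f(\omega t).
\]
Then $\vp=0$, $v=0$, $A=G$, $q=\beta^2/2$ is an exact solution. For bounded $x_1$,
\begin{equation}\label{G}
G=\beta x_1+O(\delta\ep^2x_1^3),\qquad\cL(G)=\tfrac12\beta^2+O(\delta\ep^2x_1^2),
\end{equation}
and these expansions can be differentiated.

We perturb this solution as follows. For $0\le t\le1$ let $\vp^\sharp=\varsigma\,t\cos x_2$. Let $v^\sharp=\nabla\Theta^\sharp$ be the potential flow in $\{\vp^\sharp<x_1<k\}$ with $v^\sharp\cdot N=\p_t\vp^\sharp$ on the interface and $v_1^\sharp=0$ on the wall. Normalize $\Theta^\sharp$ to have mean zero on the interface, and let $q^\sharp=\frac12\beta^2-\p_t\Theta^\sharp-\frac12|v^\sharp|^2$.

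On the interface, the conditions $A=0$, $\cL(A)=q^\sharp$ and $\p_1A>0$ prescribe Cauchy data for the wave equation. They differ from those of $G$ by $O(\varsigma)$ in every $C^j$, uniformly in $\ep$. The interface is noncharacteristic, so all normal derivatives of $A$ are determined, and they too differ from those of $G$ by $O(\varsigma)$. By Borel's lemma there is a function $A^\sharp$ with these derivatives such that $A^\sharp-G$ is supported in $x_1>-1$ and is $O(\varsigma)$ in every $C^j$.

As initial data we take $\vp=0$, $v=v^\sharp$ and $(A,\p_tA)=(A^\sharp,\p_tA^\sharp)$ at $t=0$. The error of $A^\sharp$ in the wave equation vanishes to infinite order on the interface and vanishes near the wall. Hence the data are compatible. In the original variables the standing wave contributes $\delta f(\pi x_1)$ to $\cH_2$, and the perturbation is $O(\varsigma k^m)=O(\ep^2)$ in $H^m$. So the data have the size required in Theorem \ref{th3}.

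Let $\lambda=\delta f_1/2$, and define $t_1$ by
\begin{equation}\label{t1}
\varsigma e^{\lambda t_1}=\nu^{1/2}\delta .
\end{equation}
Then $1\le t_1\lesssim\delta^{-1}|\log\ep|$ and $e^{\kappa\lambda t_1}\le\nu^{-1/8}$. In the original variables this time is $O(\ep^{1-\alpha}|\log\ep|)$.

Suppose, for a contradiction, that a smooth $K$-stable solution exists on $[0,t_1]$ and satisfies the bound in \eqref{curv}. By uniqueness it is independent of $x_3$ and $2\pi$-periodic in $x_2$. The quantities $(H_1,H_2)$, then $(v_3,H_3-1)$, and also $(\cE_1,\cE_2,\cH_3)$ solve homogeneous linear problems with zero data. Hence the solution has the form \eqref{2d}, \eqref{wave}. Since $\vp$ has mean zero, \eqref{curv} and $K$-stability give, in the scaled variables,
\begin{equation}\label{boot}
\|\vp(t)\|_{C^2}\lesssim\ep/\nu=\nu\delta,\qquad|\p_t\vp|\lesssim1 .
\end{equation}
From now on constants may depend on $K$ and $f$, but not on $\ep$.

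\subsection{Two identities on the interface}

Let $a=A-G$ in the vacuum region. It solves the wave equation, vanishes on the wall, and equals $-G(t,\vp)$ on $\Gamma(t)$. Put
\[
\rho^2=\frac12\int_{\Omega^+(t)}|v|^2+\frac12\int_{\Omega^-(t)}\big(|\nabla a|^2+\ep^2(\p_ta)^2\big),\qquad n=\big(N\cdot\nabla a+\ep^2\p_t\vp\,\p_ta\big)\big|_{\Gamma(t)} .
\]
Then $\rho(0)\lesssim\varsigma$. We use the Dirichlet principle in the coordinates $(x_1-\vp,x_2)$, with $a$ extended by zero beyond the wall, and the normal trace theorem for $v$. With $D=-i\p_2$, \eqref{G} and \eqref{boot} give
\begin{equation}\label{tr}
\int\vp\,|D|\vp\,dx_2\le2(1+C\delta)\rho^2,\qquad|\p_t\vp|_{-1/2}\lesssim\rho .
\end{equation}

Differentiating $a=-G$ along $\Gamma(t)$ gives
\begin{equation}\label{da}
\p_2a+\p_2\vp\,\p_1a=-\p_2\vp\,\p_1G,\qquad\p_ta+\p_t\vp\,\p_1a=-\p_tG-\p_t\vp\,\p_1G .
\end{equation}
Inserting these relations in $q=\cL(G+a)$, we obtain the first identity:
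\begin{equation}\label{qid}
q=\cL(G)+(\p_1G+\p_1a)\,n-\cL(a)\qquad\mbox{on }\Gamma(t).
\end{equation}

The second identity concerns the integral of $n$ against a smooth function $g(t,x_2)$. Let $g^e$ be the extension $e^{(x_1-\vp)\max(|D|,1)}g$, where $x_1-\vp$ is treated as a parameter, cut off smoothly at distance between $k/4$ and $k/2$ from the interface. Green's formula gives
\[
\int g\,n\,dx_2=\frac{d}{dt}B_g+\int_{\Omega^-(t)}\big(\nabla g^e\cdot\nabla a-\ep^2\p_tg^e\,\p_ta\big),\qquad B_g=\ep^2\int_{\Omega^-(t)}g^e\,\p_ta .
\]
We have $\|g^e\|\lesssim|g|_{-1/2}$ and $\|\p_tg^e\|\lesssim|\p_tg|_{-1/2}+|g|_{1/2}$. In the coordinates $(x_1-\vp,x_2)$ the Dirichlet form is the flat one up to a relative error $O(\nu\delta)$. The nonzero modes of $g^e$ are harmonic for the flat form, up to exponentially small errors from the cutoff. Hence $|B_g|\lesssim\ep|g|_{-1/2}\,\rho$ and
\begin{equation}\label{green}
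\int g\,n\,dx_2=\frac d{dt}B_g-\int(|D|g)\,G(t,\vp)\,dx_2+O\Big(\nu\delta|g|_{1/2}+\ep|\p_tg|_{-1/2}+\Big|\int g\,dx_2\Big|\Big)\rho .
\end{equation}

\subsection{An upper bound for the energy}

The energy identities for $v$ and $a$, together with \eqref{da} and \eqref{qid}, give
\[
\frac{d}{dt}\rho^2=\int\big(q\,\p_t\vp+n\,\p_ta+\cL(a)\p_t\vp\big)dx_2=\int\big(\cL(G)\,\p_t\vp-n\,\p_tG\big)dx_2 .
\]
Since $\p_t\vp$ has mean zero, the first term on the right is $O(\delta\ep^2\rho^2)$ by \eqref{G} and \eqref{tr}. For the second term use \eqref{green} with $g=(\p_tG)(t,\vp)$. This function equals $\beta'\vp$ up to $O(\delta\ep^2\rho)$ in $H^{1/2}$, and $|g|_{1/2}+|\p_tg|_{-1/2}\lesssim\delta\rho$. Thus $B_g=O(\ep\delta\rho^2)$ and
\[
\frac d{dt}(\rho^2+B_g)=\beta\beta'\int\vp\,|D|\vp\,dx_2+O(\delta^2\rho^2)\le\big(2\max(\beta',0)+C\delta^2\big)(\rho^2+B_g).
\]
In each period $2\pi/\omega$ the function $\beta$ rises by $2\delta$. So the mean of $\max(\beta',0)$ is $\delta\omega/\pi$, which by \eqref{f1} is at most $(1+\kappa/2+O(\ep))\lambda$. For small $\ep$ we conclude that
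\begin{equation}\label{up}
\rho(t)\lesssim\varsigma e^{(1+\kappa)\lambda t}\le\nu^{3/8}\delta\qquad\mbox{for }0\le t\le t_1 .
\end{equation}
We show next that one mode grows at the rate $\lambda$. The near square wave was chosen so that this rate and the rate in \eqref{up} almost coincide.

\subsection{The resonant mode}

Let
\[
\Theta=-\frac{\cosh(k-x_1)}{\sinh k}\cos x_2,\qquad\xi=\nabla\Theta,\qquad X=-\int\!\!\int_0^{\vp}\Theta\,dx_1\,dx_2 .
\]
Then $X=\int\vp\cos x_2\,dx_2+O(\ep\rho+\rho^2)$. The field $\xi$ is divergence free and tangent to the wall $x_1=k$. The Euler equations give
\[
X'=\int_{\Omega^+(t)}v\cdot\xi,\qquad X''=\int q\,\xi\cdot N\,dx_2+O(\rho^2).
\]
By \eqref{da} and \eqref{qid},
\[
q\,\xi\cdot N=\cL(G)\,\xi\cdot N+\p_1G\,\xi_1\,n+\big\{(\xi\cdot\nabla a)\,n-\cL(a)\,\xi\cdot N\big\}.
\]
We integrate the three terms in $x_2$.

The first contributes $O(\rho^2)$, by \eqref{G} and because $\xi\cdot N$ has mean zero. For the third, let $\tilde\xi$ be $\xi$ cut off to $x_1>-1$, and multiply the wave equation by $\tilde\xi\cdot\nabla a$. This shows that its contribution is
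\[
\frac d{dt}\,\ep^2\!\int_{\Omega^-(t)}\p_ta\;\tilde\xi\cdot\nabla a+O(\rho^2).
\]
For the second, use \eqref{green} with $g=\p_1G\,\xi_1|_{\Gamma(t)}$. This function equals $\beta\cos x_2$ up to $O(\rho)$ in $H^{1/2}$, and $\p_tg$ is bounded. Its contribution is $B_g'-\beta^2X+O((\nu\delta+\rho)\rho)$.

Subtracting the two differentiated quantities from $X'$, we obtain a function $P$ such that $|X|+|P|\lesssim\rho$ and
\begin{equation}\label{hill}
X'=P+O(\ep\rho),\qquad P'=-\beta^2X+O\big((\nu\delta+\rho)\rho\big).
\end{equation}

Put $z=e^{i\omega t/2}(X+iP)$. Since $\omega=2+O(\ep)$ and $\delta^2\le\nu\delta$,
\[
z'=-i\delta f(\omega t)\,\big(z+e^{i\omega t}\bar z\big)+O\big((\nu\delta+\rho)\rho\big).
\]
Let $p_1,p_2$ be periodic primitives of $f(\omega t)$ and $f(\omega t)e^{i\omega t}-f_1/2$, and let $\tilde z=z+i\delta(p_1z+p_2\bar z)$. Then $\tilde z'=-i\lambda\bar{\tilde z}$, up to an error of the same size. Thus $u=\operatorname{Re}(e^{i\pi/4}\tilde z)$ satisfies
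\[
u'=\lambda u+O\big((\nu\delta+\rho)\rho\big).
\]
Initially $X=0$ and $X'=\pi\varsigma\coth k$, so $|u(0)|\ge\varsigma$ for small $\ep$. By \eqref{t1} and \eqref{up},
\[
\int_0^{t_1}e^{-\lambda t}(\nu\delta+\rho)\rho\,dt\lesssim\varsigma\Big(\nu\delta\,t_1e^{\kappa\lambda t_1}+\frac\varsigma\delta\,e^{(1+2\kappa)\lambda t_1}\Big)\lesssim\varsigma\big(\nu^{7/8}|\log\ep|+\nu^{1/4}\big)=o(\varsigma).
\]
Therefore
\begin{equation}\label{low}
|u(t_1)|\ge\tfrac12\varsigma e^{\lambda t_1}=\tfrac12\nu^{1/2}\delta .
\end{equation}

On the other hand, \eqref{boot} gives $|X|\lesssim\nu\delta$ on $[0,t_1]$. By \eqref{up} and \eqref{hill}, also $|P'|+|X'-P|\lesssim\nu\delta$. Integrating over $[t_1-1,t_1]$ we find $|P(t_1)|\lesssim\nu\delta$. Hence $|u(t_1)|\lesssim\nu\delta$, which contradicts \eqref{low} for small $\ep$. Theorem \ref{th3} is proved.\qed

\appendix
\section{Construction of well-prepared data}\label{sA}

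\begin{proposition}\label{pA}
Let $(\vp_0,U_0,V^0)$ be smooth, with $|\vp_0|<1$. Suppose that $U_0$ satisfies the divergence and boundary constraints, and that $V^0$ satisfies the vacuum equations and boundary conditions in \eqref{max}--\eqref{wall} with $\ep=0$. Then for small $\ep$ there is $V_0^\ep$, with $V_0^\ep-V^0=O(\ep)$ in every $H^k$, such that $(\vp_0,U_0,V_0^\ep)$ is compatible.
\end{proposition}

\begin{proof}
We use the notation of Sections \ref{s4} and \ref{s6}. Consider any $V_0$ with $\dv b=\dv d=0$ and $b_1=0$ on $\p\Omega^-$. The recursion in the proof of Lemma \ref{L2} determines a formal Taylor series in $t$. The constraints are propagated by it, and the data are compatible if and only if
\[
c_j:=(\ep\p_t)^je'|_{t=0}=0\qquad\mbox{on }\p\Omega^-,\quad j\ge0 .
\]
If $V_0=V^0+O(\ep)$ in every $H^k$, then $c_j=O(\ep)$ in every $C^k$. For $j=0$ this follows from \eqref{const}. For $j\ge1$ it follows from $(\ep\p_t)^j=\ep Z_j$ and the bound on $\mathsf N(0)$, whose proof does not use the condition $e'=0$.

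The quantity $c_j$ depends on $V_0$ only through its normal derivatives of order at most $j$ on $\p\Omega^-$. The highest time derivative of $\psi$ that occurs is $\p_t^{j+1}\psi$. It depends on $V_0$ through the traces of $\p_t^iq^-$ with $i\le j-1$, so it involves only normal derivatives of lower order.

For fixed $(b_1,d_1)$, the map $(b',d')\mapsto(h',e')$ is affine, with a positive definite matrix $\mathsf S$. The normal part of the Maxwell equations reads $\ep\p_t(b',d')=\mathsf J\p_1(h',e')$, with a constant invertible matrix $\mathsf J$. So $\p_1^j(b',d')$ enters $c_j$ through two rows of the invertible matrix $\mathsf S(\mathsf J\mathsf S)^j$.

Start from $V^0$, and suppose that $c_0,\dots,c_{j-1}$ vanish. Near each component of $\p\Omega^-$, add to $b$ and $d$ the curls of tangential fields of size $O(\ep)$ that vanish to order $j+1$ on the boundary. This preserves the constraints and the conditions already satisfied. It leaves $\p_1^j(b_1,d_1)$ unchanged on the boundary, and it changes $\p_1^j(b',d')$ by any prescribed amount of size $O(\ep)$. We can thus achieve $c_j=0$. The bounds at each step are uniform in $\ep$. Borel's lemma, with cutoffs independent of $\ep$, sums the corrections.
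\end{proof}

\end{document}
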